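# Sampling Logit Equilibrium at Every Noise Level: A Virtual Game with Optimal Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a sampling logit equilibrium (SLE), agents observe $k$ opponents and respond with logit noise $\eta$. Osawa (2026) approximates this behavior by a virtual game when $k\eta^2$ is large. We construct a virtual game that needs no relation between $k$ and $\eta$. In every smooth game and at every state, sampling logit choice equals a Gaussian–logit choice after a payoff correction. For $\eta\le1$ and actions chosen with probability at least $p$, the correction is at most of order $\min\{(k\eta)^{-2},\,k^{-1}\log(e/p)\}$. The error in choice probabilities improves from $k^{-2}\eta^{-4}$ to $k^{-2}\eta^{-3}$, and in generic linear games it is $O(k^{-1/2})$ uniformly in $\eta$. These rates are optimal among all formulas based on payoffs, variances, and curvatures. If all Nash equilibria are regular, they correspond one-to-one to the SLE whenever $k$ is large and $\eta\ge0$ is small.

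## 1 Introduction

An agent who sees only a few opponents misjudges payoffs, and an agent who chooses stochastically does not always act on that judgment. Osawa (2026) combines the two frictions. Each agent samples $k$ actions from the population and makes a logit choice, with noise level $\eta$, against the empirical distribution. A fixed point of the aggregate rule is a *sampling logit equilibrium* (SLE).

Osawa's Theorem 1 approximates this rule by logit choice in a virtual game with variance and curvature premiums. The error is $O(k^{-2}\eta^{-4})$, so the result is informative only if $k\eta^2\to\infty$. His Theorem 3 treats $\sqrt k\,\eta\to\tau\in(0,\infty)$ separately. It requires linear payoffs and a completely mixed Nash equilibrium, applies in a shrinking neighborhood, and gives no rate for the remainder. Neither result covers the case in which sampling is the dominant friction. We ask whether one virtual game serves for all noise levels, and how accurate it can be.

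Our first main result provides such a game. We replace the sampling error by a Gaussian shock with the same state-dependent covariance, and measure the resulting error in payoff units. Theorem 1 bounds it for every smooth game, every state including the boundary, and every $(k,\eta)$. No nondegeneracy is assumed. Theorem 2 shows that the bound is optimal, including its logarithmic dependence on choice probabilities.

The corresponding orders of error in choice probabilities are as follows. Each entry in the last two columns has a matching lower bound.

| Noise level | Osawa's Theorem 1 | Here, every game | Here, transversal games |
|---|---|---|---|
| $k^{-1/2}\le\eta\le1$ | $k^{-2}\eta^{-4}$ | $k^{-2}\eta^{-3}$ | $k^{-2}\eta^{-3}$ |
| $k^{-1}\le\eta\le k^{-1/2}$ | uninformative | $(k\eta)^{-1}$ | $k^{-1/2}$ |
| $\eta\le k^{-1}$ | uninformative | $1$ | $k^{-1/2}$ |

Our second main result, Theorem 3, describes equilibria as $k\to\infty$ and $\eta\to0$ at arbitrary relative rates. It allows nonlinear payoffs and regular Nash equilibria with any support. It gives uniqueness in a fixed neighborhood and explicit orders for the remainders.

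### Related literature

The model joins logit equilibrium (McKelvey and Palfrey, 1995) with sampling equilibrium (Osborne and Rubinstein, 2003; Oyama, Sandholm, and Tercieux, 2015). Two-action sampling models are studied by Kreindler and Young (2013) and Salant and Cherry (2020). Danenberg and Spiegler (2025) study binary choice with Gaussian sampling noise of endogenous variance.

The closest work is Osawa (2026). Our rule is a global, nonlinear version of his local Gaussian–Gumbel limit. The score identity and the spectral argument used for Section 4 also follow his proofs. The representation of random shocks by deterministic payoffs follows Hofbauer and Sandholm (2002, 2007).

The proof of Theorem 1 has two main ingredients. The first is a coupling of Tusnády type (see Carter and Pollard, 2004), which we deduce routinely from Zubkov and Serov (2013). The second, Lemma 2, converts an unbounded random payoff error into a deterministic one. Recovering payoffs from choice probabilities is an optimal transport problem (Chiong, Galichon, and Shum, 2016), so this lemma is a stability estimate for transport potentials under a change of cost. Stability under changes of the target measure is studied by Bansil and Kitagawa (2022), whose exchange digraph we use, and for log-concave sources by Ruan (2026) and Wang and Wang (2026). The last paper uses a contraction similar to the one in Step 3 of our lemma.

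## 2 Model

### 2.1 Sampling logit choice

Let $S=\{1,\dots,n\}$ be the set of actions and $X$ the simplex of population states. A game is a map $F:X\to\mathbb R^n$, assumed to be $C^4$ on a neighborhood of $X$. The logit map and the logit rule are
$$\Lambda_i^\eta(u)=\frac{e^{u_i/\eta}}{\sum_je^{u_j/\eta}},\qquad P=\Lambda^\eta\circ F.$$
At state $x$, the empirical state $w$ satisfies $kw\sim\operatorname{Mult}(k\mid x)$. The sampling logit rule is $L(x)=\mathbb E[P(w)]$. An SLE is a fixed point of $L$, and the sampling logit dynamic is $\dot x=L(x)-x$.

We write
$$\tau=\sqrt k\,\eta,\qquad s=\eta+k^{-1/2}$$
for the noise ratio and the total noise. The letters $C$ and $c$ denote positive constants that do not depend on $k$, $\eta$, or $x$.

### 2.2 Gaussian–logit choice

Let $\Sigma(x)=\operatorname{diag}[x]-xx^\top$ and $Z_x\sim N(0,\Sigma(x))$. The curvature and variance terms are
$$\kappa_i(x)=\operatorname{trace}[F_i''(x)\Sigma(x)],\qquad \Omega(x)=F'(x)\Sigma(x)F'(x)^\top,\qquad \omega_{ij}=\Omega_{ii}-2\Omega_{ij}+\Omega_{jj}.$$
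Define the *Gaussian–logit rule* $\widehat L$ by
$$Q_x(u)=\mathbb E\Big[\Lambda^\eta\big(u+k^{-1/2}F'(x)Z_x\big)\Big],\qquad \widehat L(x)=Q_x\Big(F(x)+\frac{\kappa(x)}{2k}\Big).$$
This is a valid choice rule for all $k$ and $\eta$. Osawa's approximation is its expansion to first order in $1/k$ at fixed $\eta$.

The map $Q_x$ is the gradient of an expected log-sum-exp function. That function is strictly convex modulo constant vectors and is at least $\max_iu_i$. Hence $Q_x(u)=p$ has a solution for every $p\in\operatorname{int}X$, unique up to a common constant. We may therefore define the *residual distortion* $r(x)$ by
$$L(x)=Q_x\Big(F(x)+\frac{\kappa(x)}{2k}+r(x)\Big).\tag{1}$$

## 3 Uniform large $k$ approximation

### 3.1 Approximation and virtual payoffs

Proofs are collected in Appendix A.

**Theorem 1 (Uniform approximation).** *For all $k\ge1$, $\eta>0$, $x\in X$, and $i,j\in S$,*
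$$|r_i(x)-r_j(x)|\le C\min\left\{\frac{1+\eta^{-2}}{k^2},\ \frac1k\log\frac{e}{\min\{L_i(x),L_j(x)\}}\right\}.\tag{2}$$
*The constant depends only on $n$ and on bounds for the derivatives of $F$ of orders one to four.*

The second bound has no explicit dependence on $\eta$, and it involves only the two actions being compared. It holds even if $\Omega(x)$ is singular or other actions are almost never chosen.

For $x\in\operatorname{int}X$, define the *virtual game*
$$\widehat F(x)=F(x)+\frac{\kappa(x)}{2k}+\Gamma(x),\qquad \Gamma(x)=-Q_x^{-1}(x).$$
Its Nash equilibria are the interior states at which all virtual payoffs are equal.

**Corollary 1 (Virtual payoff representation).** *The fixed points of $\widehat L$ are the Nash equilibria of $\widehat F$, and the SLE are the Nash equilibria of $\widehat F+r$. If $\eta\le1$, every SLE $x$ satisfies*
$$\sum_{i,j}x_ix_j\,|\widehat F_i(x)-\widehat F_j(x)|\le\frac{C}{k(1+k\eta^2)}.$$

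**Example 1.** For $n=2$, $\Gamma_2(x)-\Gamma_1(x)$ is the $x_1$-quantile of the sum of a logistic variable of scale $\eta$ and an independent $N(0,\omega_{12}(x)/k)$ variable. Without sampling it is the familiar term $\eta\log(x_1/x_2)$. As $\eta\downarrow0$ it tends to $\sqrt{\omega_{12}(x)/k}\,\Phi^{-1}(x_1)$, where $\Phi$ is the standard normal distribution function. Thus the variance premium, which has order $(k\eta)^{-1}$ in Osawa's regime, levels off at order $k^{-1/2}$. ◆

To state the bounds on probabilities, call $F$ *$\gamma$-transversal at $x$* if
$$|F_i(x)-F_j(x)|+\omega_{ij}(x)\ge\gamma\qquad\text{for all }i\ne j.$$
Call $F$ *transversal* if this holds on all of $X$ for some $\gamma>0$. A linear game is transversal exactly when no column of its payoff matrix has two equal entries.

**Corollary 2 (Choice probabilities).** *Let $k\ge1$ and $0<\eta\le1$.*

*(a) For all $x\in X$, $\ |L(x)-\widehat L(x)|\le C\min\{1,\ (k\eta)^{-1},\ k^{-2}\eta^{-3}\}$.*

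*(b) If $F$ is $\gamma$-transversal at $x$, then $|L(x)-\widehat L(x)|\le C_\gamma k^{-2}s^{-3}\le C_\gamma k^{-1/2}$.*

### 3.2 Optimality

A *mean–variance formula* is an approximation at $x$ that depends on the game only through $F(x)$, $\kappa(x)$, and $\Omega(x)$. Both $\widehat L$ and Osawa's rule are of this kind. Consider the state $x=(p,1-p)$ and the two linear games
$$F^\pm(y)=\big(b\pm(y_1-p),\,0\big),\qquad b\in\mathbb R.$$
No mean–variance formula distinguishes them at $x$. Let $L_1^\pm(b)$ be their probabilities of action 1 at $x$, and let $b^\pm(u)$ solve $L_1^\pm(b)=u$.

**Theorem 2 (Lower bounds).** *There are absolute constants $c,\ell_*>0$ such that the following hold for $0<\eta\le1$.*

*(a) If $p=1/4$ and $\ell_*\le\ell\le k$, some $u\in[e^{-\ell},1-e^{-\ell}]$ satisfies*
$$|b^+(u)-b^-(u)|\ge c\min\{(k\eta)^{-2},\ \ell/k\}.$$

*(b) If $1/k\le p\le1/4$, then*
$$\sup_b|L_1^+(b)-L_1^-(b)|\ge c\,p\,k^{-2}\big(\eta+\sqrt{p/k}\big)^{-3}.$$

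Any mean–variance formula errs by at least half of these amounts in one of the two games. Part (a) therefore matches both terms of (2). Part (b) with $p=1/4$ matches Corollary 2(b), since both games are then $3/16$-transversal at $x$. With $p$ the point of $[1/k,1/4]$ closest to $k\eta^2$, it matches Corollary 2(a).

## 4 The joint limit at arbitrary rates

In this section we also allow $\eta=0$, with $\Lambda^0(u)$ uniform on the maximizers of $u$. An SLE is then a sampling equilibrium with uniform tie-breaking.

Let $x^*$ be a Nash equilibrium with support $I$. Let $T_I$ be the space of vectors that are supported on $I$ and sum to zero, and let $\mathsf C$ be the orthogonal projection onto $T_I$. We call $x^*$ *regular* if every action outside $I$ is strictly inferior at $x^*$ and $J=\mathsf CF'(x^*)|_{T_I}$ is invertible. For completely mixed equilibria of linear games, this is Osawa's condition (R).

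Set $\theta=\eta/s\in[0,1]$ and $Z^*=Z_{x^*}$. Let $\varepsilon$ be an independent vector of i.i.d. standard Gumbel variables. For $u\in T_I$, let $q^\theta(u)\in X$ be the distribution of
$$\operatorname*{arg\,max}_{i\in I}\ \{u_i+(1-\theta)(JZ^*)_i+\theta\varepsilon_i\}.$$
At a regular equilibrium, $q^\theta(Jh)=x^*$ has a unique solution $h^\theta\in T_I$. Put $M^\theta=Dq^\theta(Jh^\theta)$.

**Theorem 3 (SLE in the joint limit).** *Let $x^*$ be regular. There are a neighborhood $\mathcal U$ of $x^*$ in $X$ and $s_0>0$ such that the following hold for all $k$ and $\eta\ge0$ with $s<s_0$.*

*(a) There is exactly one SLE $x^{k,\eta}$ in $\mathcal U$. It satisfies*
$$|x^{k,\eta}-x^*-sh^\theta|\le Cs^2,\qquad x_j^{k,\eta}\le Ce^{-c/s}\quad(j\notin I).$$

*(b) If $\eta>0$, then $\widehat F$ has a Nash equilibrium in $\mathcal U$, and every such equilibrium $\hat x$ satisfies*
$$|x^{k,\eta}-\hat x|\le\frac{C}{k(1+k\eta^2)}.$$

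*If all Nash equilibria of $F$ are regular, they are finite in number, and for small $s$ their neighborhoods contain all SLE and all equilibria of $\widehat F$. The SLE are then in bijection with the Nash equilibria of $F$.*

For linear $F$, $I=S$, and $\sqrt k\,\eta\to\tau\in(0,\infty)$, part (a) recovers Osawa's Theorem 3, with the remainder $o(k^{-1/2})$ improved to $O(k^{-1})$.

**Proposition 1 (Stability).** *Let $x^*$ be regular, and let $s\to0$ and $\theta\to\bar\theta$. If all eigenvalues of $M^{\bar\theta}J$ have negative real part, then $x^{k,\eta}$ is eventually locally asymptotically stable. If one has positive real part, it is eventually unstable. In particular, for all small $s$, it is locally asymptotically stable if $J+J^\top$ is negative definite, and unstable if $|I|\ge2$ and $J+J^\top$ is positive definite.*

## 5 Concluding remarks

The virtual-game description of sampling does not require logit noise to dominate. The price of covering all noise levels is a Gaussian integral in place of a closed-form premium.

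Three limitations remain. The constants are not explicit and may grow quickly with $n$. Theorem 2 concerns the choice rule and mean–variance formulas, so it neither excludes gains from higher cumulants nor gives a lower bound in Theorem 3(b). Finally, Theorem 1 holds for degenerate games, but locating and counting equilibria uses regularity.

## References

Bansil, M., and J. Kitagawa (2022). Quantitative stability in the geometry of semi-discrete optimal transport. *International Mathematics Research Notices*. arXiv:2002.02022.

Carter, A., and D. Pollard (2004). Tusnády's inequality revisited. *Annals of Statistics* 32, 2731–2741.

Chiong, K., A. Galichon, and M. Shum (2016). Duality in dynamic discrete-choice models. *Quantitative Economics* 7, 83–115.

Danenberg, T., and R. Spiegler (2025). A representative-sampling model of stochastic choice. *Journal of Political Economy Microeconomics*.

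Hofbauer, J., and W. H. Sandholm (2002). On the global convergence of stochastic fictitious play. *Econometrica* 70, 2265–2294.

Hofbauer, J., and W. H. Sandholm (2007). Evolution in games with randomly disturbed payoffs. *Journal of Economic Theory* 132, 47–69.

Kreindler, G. E., and H. P. Young (2013). Fast convergence in evolutionary equilibrium selection. *Games and Economic Behavior* 80, 39–67.

McKelvey, R. D., and T. R. Palfrey (1995). Quantal response equilibria for normal form games. *Games and Economic Behavior* 10, 6–38.

Osawa, M. (2026). Sampling logit equilibrium and endogenous payoff distortion. arXiv:2603.09539.

Osborne, M. J., and A. Rubinstein (2003). Sampling equilibrium, with an application to strategic voting. *Games and Economic Behavior* 45, 434–441.

Oyama, D., W. H. Sandholm, and O. Tercieux (2015). Sampling best response dynamics and deterministic equilibrium selection. *Theoretical Economics* 10, 243–281.

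Ruan, Y. (2026). Sharp potential and Brenier map $W_2$-stability for log-concave sources. arXiv:2610.39272.

Salant, Y., and J. Cherry (2020). Statistical inference in games. *Econometrica* 88, 1725–1752.

Wang, S., and X. Wang (2026). One-third Hölder stability of optimal transport maps from log-concave sources. arXiv:2611.05534.

Zubkov, A. M., and A. A. Serov (2013). A complete proof of universal inequalities for the distribution function of the binomial law. *Theory of Probability and Its Applications* 57, 539–544. arXiv:1207.3838.

## Appendix A. Proofs

**Preliminaries.** Recall that $\Lambda^\eta(u)$ is the law of the maximizer of $u+\eta\varepsilon$. Let $\pi(t)=1/(1+e^{-t})$. Since $\log\pi'$ is 1-Lipschitz,
$$\pi'(y)(1-e^{-t})\le\pi(y+t)-\pi(y)\le\pi'(y)(e^t-1)\qquad(y,t\in\mathbb R).\tag{3}$$
We first prove three lemmas.

**Lemma 1 (Coupling).** *For each $k$ and $x$, one can realize $w$ and $Z=Z_x$ as Borel functions of a standard normal vector $N\in\mathbb R^{n-1}$, with $Z$ linear in $N$, so that for every value of $N$*
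$$|w-x|\le\frac{C(1+|N|)}{\sqrt k},\qquad\Big|w-x-\frac Z{\sqrt k}\Big|\le\frac{C(1+|N|^2)}k.$$
*Here $C$ depends only on $n$.*

**Proof.** Let $H(y,p)=y\log\frac yp+(1-y)\log\frac{1-y}{1-p}$. Zubkov and Serov (2013) prove that, for $0<p<1$ and integers $1\le j<m$,
$$\mathbb P(\operatorname{Bin}(m,p)\le j)\ge\Phi\big(\operatorname{sgn}(j/m-p)\sqrt{2mH(j/m,p)}\big).$$
Let $B$ be the $\Phi(t)$-quantile of $\operatorname{Bin}(m,p)$, and let $\sigma^2=mp(1-p)$. We claim that
$$|B-mp-\sigma t|\le1+t^2.\tag{4}$$
This is trivial if $\sigma=0$. Otherwise put $d=B-1-mp$. If $B\le1$, then $d\le-\sigma^2\le\sigma t+t^2$.

If $B\ge2$, apply the cited inequality with $j=B-1$. Taylor's formula for $H(\cdot,p)$ gives $d\le t\sqrt v$ for some $v>0$ with $|v-\sigma^2|\le|d|$. For $t\ge0$ and $d>0$ this implies $d^2\le t^2(\sigma^2+d)$. For $t<0$ it implies $d<0$ and $(|d|+t^2/2)^2\ge\sigma^2t^2$. In all cases $d\le\sigma t+t^2$. The same argument for $(m-B,1-p,-t)$ completes the proof of (4).

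Now relabel the actions so that $x_n$ is largest. Put $\rho_i=x_i+\dots+x_n\ge1/n$ and $p_i=x_i/\rho_i$. For $i<n$, recursively set $k_i=k-\sum_{j<i}z_j$, let $z_i$ be the $\Phi(N_i)$-quantile of $\operatorname{Bin}(k_i,p_i)$, and set
$$Z_i=\sqrt{\rho_ip_i(1-p_i)}\,N_i-p_i\sum_{j<i}Z_j.$$
Define the last coordinates by $\sum z_i=k$ and $\sum Z_i=0$. Then $z$ is multinomial, and we put $w=z/k$. By (4), the errors $d_i=z_i-kx_i-\sqrt kZ_i$ satisfy, for $i<n$,
$$|d_i|\le1+N_i^2+\sum_{j<i}|d_j|+\big|\sqrt{k_i}-\sqrt{k\rho_i}\big|\,|N_i|.$$

Let $\nu=1+|N|$, and suppose $|d_j|\le C\nu^2$ for $j<i$. Then
$$|k_i-k\rho_i|\le\min\{k,\,C(\sqrt k\nu+\nu^2)\}\le C\sqrt k\,\nu.$$
Thus $|\sqrt{k_i}-\sqrt{k\rho_i}|\le C\nu$ and $|d_i|\le C\nu^2$. This proves the second bound, and the first follows because $|w-x|\le2$. Since $Z$ does not depend on $k$, the central limit theorem identifies its law as $N(0,\Sigma(x))$. ∎

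Under this coupling, put
$$U=F(x)+\frac{\kappa(x)}{2k}+\frac{F'(x)Z}{\sqrt k},\qquad \Delta=\max_i|F_i(w)-U_i|.$$
Then $\widehat L(x)=\mathbb E[\Lambda^\eta(U)]$, and Taylor's theorem gives
$$\Delta\le C_0(1+|N|^2)/k,\qquad \Delta\le C(1+|N|)/\sqrt k.\tag{5}$$

**Lemma 2 (Stability of implied payoffs).** *Let $R:\mathbb R^d\to[1,\infty)$ be convex with $\int e^{-R/2}<\infty$, and let $\mu$ be the probability measure with density proportional to $e^{-R}$. Let $V_1,\dots,V_n$ be affine functions and let $r\in\mathbb R^n$. Put $\bar V_i=V_i-r_i$, $W=\max_iV_i$, and $\bar W=\max_i\bar V_i$. Suppose that $\delta>0$ and that Borel maps $a,\bar a:\mathbb R^d\to S$ satisfy*
$$V_{a(y)}(y)\ge W(y)-\delta R(y),\qquad\bar V_{\bar a(y)}(y)\ge\bar W(y)-\delta R(y)\qquad\text{for all }y.$$
*If $a$ and $\bar a$ have the same law $p\in\operatorname{int}X$ under $\mu$, then*
$$|r_i-r_j|\le C\delta\log\frac e{\min\{p_i,p_j\}},$$
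*where $C$ depends only on $n$ and $R$.*

**Proof.** The sublevel sets of $R$ are compact and convex. The function $\chi=W-\bar W$ is bounded and Lipschitz, and the hypotheses give
$$r_{\bar a(y)}-\delta R(y)\le\chi(y)\le r_{a(y)}+\delta R(y).\tag{6}$$
Subtract a constant from $r$ so that $\chi$ vanishes at a minimizer of $R$. Let $A=\sup|\chi|/R$.

It suffices to prove $A\le C\delta$. Indeed, $\mu(R>t)\le Ce^{-t/2}$, so both $\{a=i\}$ and $\{\bar a=i\}$ meet $\{R\le C\log(e/p_i)\}$. Then (6) gives $|r_i|\le C\delta\log(e/p_i)$.

We may assume $A\ge\delta$. The supremum is then attained, say at a point where $R=\ell_0$. Let $\beta\ge12$ be a constant to be fixed at the end. The constants $c,C$ below do not depend on $\beta$. Put $\ell_j=\beta^j\ell_0$ and $B_j=\{R\le\ell_j\}$ for $0\le j\le2n+1$.

*Step 1: an interval and a scale.* The set $\chi(B_0)$ contains an interval of length $A\ell_0$. Consider the at most $2n(2n+2)$ numbers
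$$\inf\{\chi(y):y\in B_j,\ \bar a(y)=i\},\qquad\sup\{\chi(y):y\in B_j,\ a(y)=i\}.$$
Some interval $\mathcal I=[b-2\gamma,b+2\gamma]\subset\chi(B_0)$ contains none of them, where $\gamma=c_nA\ell_0$ and $c_n>0$ depends only on $n$. Define
$$\mathcal L_j=\{\bar a(y):y\in B_j,\ \chi(y)<b-2\gamma\},\qquad\mathcal H_j=\{a(y):y\in B_j,\ \chi(y)>b+2\gamma\}.$$
These subsets of $S$ increase with $j$. Hence some $j\le2n$ has $\mathcal L_j=\mathcal L_{j+1}=:\mathcal L$ and $\mathcal H_j=\mathcal H_{j+1}=:\mathcal H$. Write $\ell=\ell_j$. By the choice of $\mathcal I$, every $y\in B_{j+1}$ satisfies
$$\chi(y)\le b+2\gamma\ \Rightarrow\ \bar a(y)\in\mathcal L,\qquad\chi(y)\ge b-2\gamma\ \Rightarrow\ a(y)\in\mathcal H.\tag{7}$$

If $\gamma<\delta(\ell+1)$, then $A\le2\beta^{2n}\delta/c_n$, as required. We assume $\gamma\ge\delta(\ell+1)$ and derive a contradiction. By (6), $r_i<b-\gamma$ on $\mathcal L$ and $r_i>b+\gamma$ on $\mathcal H$, so these sets are disjoint.

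*Step 2: a return path in the tail.* Let $\varphi=\mu(B_{j+1}\cap\chi^{-1}(\mathcal I))$. It is positive because $\chi$ takes the value $b$ at an interior point of $B_{j+1}$. By (7), $\mu(a\in\mathcal H,\ \bar a\in\mathcal L)\ge\varphi$.

Draw an arc $i\to i'$ when $\mu(a=i,\ \bar a=i')\ge\varphi/n^2$. Let $\mathcal R\supset\mathcal L$ be the set of actions reachable from $\mathcal L$. If $\mathcal R$ missed $\mathcal H$, we would have
$$\mu(a\notin\mathcal R,\ \bar a\in\mathcal R)\ge\varphi>\mu(a\in\mathcal R,\ \bar a\notin\mathcal R),$$
contrary to the equality of laws. So there is a shortest path $i_0\to\dots\to i_m$ from $\mathcal L$ to $\mathcal H$, with $1\le m<n$.

For $1\le t\le m$, minimality gives $i_{t-1}\notin\mathcal H$ and $i_t\notin\mathcal L$. By (7), the set $\{a=i_{t-1},\ \bar a=i_t\}$ misses $B_{j+1}$. Every Borel set $E$ satisfies $\mu(E)\le C\sum_{h\ge1}e^{-h}\operatorname{vol}(E\cap\{R\le h\})$. Hence there is an integer $R_t>\beta\ell$ for which
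$$E_t=\{a=i_{t-1},\ \bar a=i_t,\ R\le R_t\}$$
has volume at least $c\varphi e^{R_t/2}$. Consequently,
$$v:=\min_tR_t^{-d}\operatorname{vol}(E_t)\ge c\varphi e^{\beta\ell/4}.\tag{8}$$

*Step 3: convex bodies on which $W$ and $\bar W$ are nearly affine.* Choose $y_0,y_1\in B_j$ with
$$\bar a(y_0)=i_0,\quad\chi(y_0)<b-2\gamma,\qquad a(y_1)=i_m,\quad\chi(y_1)>b+2\gamma.$$
Contract the sets $E_t$ toward these points:
$$D_t=y_0+\frac{E_t-y_0}{R_t},\qquad\bar D_t=y_1+\frac{E_t-y_1}{R_t}\qquad(1\le t\le m).$$
These sets have volume at least $v$ and, by convexity of $R$, lie in $\{R\le\ell+1\}$. Put $D_{m+1}=\{y_1\}\cup\bar D_1\cup\dots\cup\bar D_m$. For $1\le t\le m$ and $\lambda\in[0,1]$, let $K_{t,\lambda}$ be the closed convex hull of
$$\{y_0\}\cup D_1\cup\dots\cup D_t\cup\big(y_0+\lambda(D_{t+1}-y_0)\big).\tag{9}$$

Let $g_t=\nabla V_{i_t}$ and $K=K_{t,\lambda}$. On $E_h$, the function $V_{i_{h-1}}-\bar V_{i_h}$ is within $\delta R_h$ of $\chi$, so its absolute value is at most $2AR_h$. Thus $\langle g_{h-1}-g_h,\cdot\rangle$ oscillates by at most $4A$ on $D_h$.

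A slab of relative width $\alpha$ contains at most a fraction $d\alpha$ of a convex body. This is because the volume of the body is at least $1/d$ times its width times the area of any cross-section. Applying this to $D_1,\dots,D_t\subset K$ and summing gives
$$|\langle g_h-g_0,z-z'\rangle|\le4ndA\operatorname{vol}(K)/v\qquad(z,z'\in K,\ h\le t).\tag{10}$$

Define the convex functions
$$f(z)=W(z)-W(y_0)-\langle g_0,z-y_0\rangle,\qquad\bar f(z)=\bar W(z)-\bar W(y_0)-\langle g_0,z-y_0\rangle.$$
Then $\chi-\chi(y_0)=f-\bar f$. Since $\bar a(y_0)=i_0$, we have $\bar f\ge-\delta\ell$ everywhere.

To bound $f$ from above, note that for any $o,y$ and $\alpha\in[0,1]$, convexity of $W$ gives
$$W(o+\alpha(y-o))-W(o)\le\langle\nabla V_{a(y)},\alpha(y-o)\rangle+\alpha\delta R(y).\tag{11}$$
For a point $z$ of (9) that comes from $D_h$ with $h\le m$, this yields $f(z)\le\langle g_{h-1}-g_0,z-y_0\rangle+\delta$, where $h-1\le t$.

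The remaining points occur when $t=m$. They have the form $z=y_0+\lambda(z'-y_0)$ with $z'\in\{y_1\}\cup\bar D_h$. Convexity and two applications of (11) give
$$f(z)\le\langle g_{h-1}-g_0,\lambda(z'-y_1)\rangle+\langle g_m-g_0,\lambda(y_1-y_0)\rangle+\delta(\ell+1),$$
and both $\lambda(z'-y_1)$ and $\lambda(y_1-y_0)$ lie in $K-K$.

By (10) and convexity, $f\le CA\ell\operatorname{vol}(K)/v$ on $K$. Since also $\bar f\ge-\delta\ell$ and $|f-\bar f|\le2A(\ell+1)$ on $K$, we obtain the following property:

> $(\ast)$ On $K$, up to an additive constant, $\chi$ is a difference of two convex functions whose absolute values are at most $H_K:=CA\ell\operatorname{vol}(K)/v$.

On the first body $K_{1,0}$ we have $f\le\delta$, so $\chi\le\chi(y_0)+\delta(\ell+1)<b-\gamma$ there.

The setting is symmetric under exchanging barred and unbarred objects, exchanging $y_0$ and $y_1$, and reversing the path. This replaces $\chi$ by $-\chi$. It yields a second family of bodies with property $(\ast)$, which starts from a body on which $\chi>b+\gamma$ and ends at the same body $K_{m,1}$. Together the two families form a Hausdorff-continuous path of convex bodies in $\{R\le\ell+1\}$, each of volume at least $v$.

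*Step 4: contradiction.* Let $\psi$ be $\chi-b$ truncated to $[-\gamma,\gamma]$. Let $K^\circ$ denote $K$ shrunk by the factor $1/2$ about its centroid. Along the path, the mean of $\psi$ over $K^\circ$ moves continuously from $-\gamma$ to $\gamma$. Fix a body for which this mean is zero, and put $G=\{z\in K^\circ:|\chi(z)-b|<\gamma\}$.

A convex body with centroid $0$ satisfies $-K\subset dK$. Hence $z\pm(z'-z'')/(d+1)\in K$ for all $z,z',z''\in K^\circ$. By $(\ast)$, for almost every $z\in K^\circ$,
$$|\langle\nabla\psi(z),z'-z''\rangle|\le CH_K\mathbf 1_G(z)\qquad(z',z''\in K^\circ).$$
For each $\alpha\in[0,1]$, the pairs $(z',z'')\in K^\circ\times K^\circ$ with $\alpha z'+(1-\alpha)z''\in G$ have measure at most $2^d\operatorname{vol}(K^\circ)\operatorname{vol}(G)$. Integrating along segments therefore gives
$$\gamma\operatorname{vol}(K^\circ\setminus G)\le\int_{K^\circ}|\psi|\le\frac1{\operatorname{vol}(K^\circ)}\iint_{K^\circ\times K^\circ}|\psi(z')-\psi(z'')|\le CH_K\operatorname{vol}(G).$$
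As $\gamma\le CH_K$, it follows that $\operatorname{vol}(G)\ge c\gamma v/(A\ell)\ge cv/\ell$.

Now $G\subset B_{j+1}\cap\chi^{-1}(\mathcal I)$, and $R\le\ell+1$ on $G$. By (8),
$$\varphi\ge\mu(G)\ge ce^{-\ell}v/\ell\ge c\varphi\,e^{(\beta/4-2)\ell}\ge c\varphi\,e^{\beta/4-2}.$$
This is impossible once $\beta$ is large in terms of $n$ and $R$. ∎

For a nonempty proper subset $I\subset S$, define
$$Y(u)=\log\sum_{i\in I}e^{u_i/\eta}-\log\sum_{j\notin I}e^{u_j/\eta}.$$
A subscript $I$ denotes summation over $I$, so that $\Lambda_I^\eta=\pi\circ Y$.

**Lemma 3 (Relative error for $\tau\ge1$).** *If $\tau\ge1$, then at every state*
$$|L_I-\widehat L_I|\le Ck^{-2}(\eta^{-1}+\eta^{-3})\,P_I(1-P_I).$$

**Proof.** Let $f=\pi\circ Y$ and $\varpi=P_I(1-P_I)=\pi'(Y(F(x)))$. For $m=1,2,3$ we have $|\pi^{(m)}|\le C\pi'$ and $|D^mY|\le C\eta^{-m}$. Hence
$$|D^mf(F(x)+v)|\le C\eta^{-m}\varpi\,e^{2|v|/\eta}.\tag{12}$$

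Put $\xi=w-x$, $u=F(x)+\kappa(x)/2k$, and $\rho=F(w)-u-F'(x)\xi$. By Lemma 1, $|\rho|\le C(1+|N|^2)/k$. Taylor's theorem, (12), and $\tau\ge1$ give
$$f(F(w))-f(u+F'(x)\xi)=Df(u)\rho+D^2f(u)[F'(x)\xi,\rho]+O\Big(\varpi e^{C|N|}\big(\eta^{-3}|\xi|^2|\rho|+\eta^{-2}|\rho|^2\big)\Big).$$
The vector $\xi$ has mean zero and covariance $\Sigma(x)/k$, and its third and fourth moments are $O(k^{-2})$. Thus $\mathbb E\rho$ and $\mathbb E[\xi\rho^\top]$ are $O(k^{-2})$. The expectation of the display is therefore $O(\varpi k^{-2}(\eta^{-1}+\eta^{-3}))$.

It remains to replace $\xi$ by $Z/\sqrt k$, which we do by Lindeberg's method. Write $\xi$ as an average of $k$ independent centered observations. Replace them one at a time by independent $N(0,\Sigma(x))$ vectors. The first two moments agree. The sum of the other observations, divided by $\sqrt k$, is uniformly sub-Gaussian, so the exponential factor in (12) has bounded moments. Each replacement costs $O(\varpi k^{-3}\eta^{-3})$, and there are $k$ of them. ∎

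**Proof of Theorem 1.**

*The logarithmic bound.* Apply Lemma 2 to $y=(N,\varepsilon)$, whose density is proportional to $e^{-R}$ with
$$R=\tfrac12|N|^2+\sum_i(\varepsilon_i+e^{-\varepsilon_i}).$$
Take $V=U+r(x)+\eta\varepsilon$, so that $\bar V=U+\eta\varepsilon$. Let $a$ be the least maximizer of $V$, and let $\bar a$ be the least maximizer of $F(w)+\eta\varepsilon$. Both have law $L(x)$, by (1). By (5), the hypotheses hold with $\delta=4C_0/k$.

*The other bound.* Order the coordinates of $r(x)$, and let $g$ be the largest gap between consecutive values. It suffices to bound $g$, and we may assume $g>0$. Let $I$ be the set of actions above the gap, and put $y=Y(U)+g/\eta$. Then
$$\mathbb E\pi(y)\le\mathbb E\pi(Y(U+r))=L_I=\mathbb E\pi(Y(F(w)))\le\mathbb E\pi\big(y+(2\Delta-g)/\eta\big).\tag{13}$$
Let $\nu$ be the law of $N$ reweighted in proportion to $\pi'(y)$. By (13) and the upper bound in (3),
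$$e^{g/\eta}\le\mathbb E_\nu e^{2\Delta/\eta}.$$
The function $\log\pi'(y)$ is $C/\tau$-Lipschitz in $N$. The density of $\nu$ with respect to the normal law is thus at most $e^{C(1+|N|)/\tau}$, which gives
$$\log\mathbb E_\nu e^{(1+|N|^2)/4}\le C(1+\tau^{-2}).$$

If $k\eta\ge8C_0$, the first bound in (5) and Jensen's inequality with exponent $8C_0/(k\eta)\le1$ give $g/\eta\le C(1+\tau^{-2})/(k\eta)$. If $k\eta<8C_0$, the second bound in (5) gives $2\Delta/\eta\le(1+|N|^2)/4+C\tau^{-2}$, so $g\le C\eta(1+\tau^{-2})$. In both cases,
$$g\le C\big(k^{-1}+(k\eta)^{-2}\big).$$
This proves the claim for $\tau\le1$.

For $\tau\ge1$, it shows that $g/\eta\le C$. By (13) and the lower bound in (3),
$$L_I-\widehat L_I\ge(1-e^{-g/\eta})\,\mathbb E\pi'(Y(U))\ge c\,(g/\eta)\,P_I(1-P_I).$$
Lemma 3 now gives $g\le Ck^{-2}(1+\eta^{-2})$. ∎

**Proof of Corollary 1.** Both rules take interior values. The equation $x=Q_x(u)$ holds exactly when $u+\Gamma(x)$ is a constant vector, which gives the two characterizations. At an SLE, $|\widehat F_i-\widehat F_j|=|r_i-r_j|$ and $L(x)=x$. The bound follows from (2) and
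$$\sum_{i,j}x_ix_j\log\frac e{\min\{x_i,x_j\}}\le1+2\log n.\qquad∎$$

**Proof of Corollary 2.** For $\tau\ge1$, both parts follow from Lemma 3. Let $\tau\le1$. Part (a) follows from (5), because $\Lambda^\eta$ is $C/\eta$-Lipschitz.

For (b), let $\bar V=U+\eta\varepsilon$. If $\bar V$ and $F(w)+\eta\varepsilon$ are maximized by different actions $i$ and $j$, then $|\bar V_i-\bar V_j|\le2\Delta$. Given $\varepsilon$, the difference $\bar V_i-\bar V_j$ is affine in $N$, with gradient of length $\sqrt{\omega_{ij}/k}$. On the shell $m\le|N|^2<m+1$, the event confines $N$ to a slab of width $C(m+2)/\sqrt{k\omega_{ij}}$. Summing Gaussian measures over the shells yields
$$\mathbb P(|\bar V_i-\bar V_j|\le2\Delta)\le C/\sqrt{k\omega_{ij}}.\tag{14}$$
If $\omega_{ij}<\gamma/2$, then $|F_i(x)-F_j(x)|\ge\gamma/2$, and Markov's inequality bounds the same probability by $Cs/\gamma$. Since $k^{-1/2}\le s\le2k^{-1/2}$, summing over pairs proves (b). ∎

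**Proof of Theorem 2.** Let $Y=w_1-p+\eta\zeta$, where $\zeta$ is an independent standard logistic variable. Then $L_1^-$ and $L_1^+$ are the distribution functions of $Y$ and $-Y$. For $|\operatorname{Re}t|<1/\eta$ and $|t|\le k$,
$$M(t):=\mathbb Ee^{tY}=e^{k\Psi(t/k)}\,\mathbb Ee^{t\eta\zeta},\qquad\Psi(v)=\log(1+p(e^v-1))-pv.$$
Uniformly in $p\le1/4$ and complex $|v|\le1/2$,
$$\Psi(v)=\tfrac12p(1-p)v^2+\tfrac16p(1-p)(1-2p)v^3+O(p|v|^4).\tag{15}$$
Fix a sufficiently small absolute constant $\alpha\le1/4$.

*Part (a).* Let $B=\min\{(k\eta)^{-2},\ell/k\}\le1$ and $t=\alpha k\sqrt B$. Then $t/k\le\alpha$, $\eta t\le\alpha$, and $t^2/k\le\alpha^2\ell$. By (15),
$$\log\big(M(t)/M(-t)\big)\ge ct^3/k^2=c\alpha^2tB.$$
We have $M(t)=\int_0^1e^{tb^-(u)}du$ and $M(-t)=\int_0^1e^{tb^+(u)}du$. Let $d\nu=e^{tb^-(u)}du/M(t)$. Jensen's inequality then gives $\int|b^+-b^-|\,d\nu\ge cB$.

The two games have the same map $Q_x$, and the constant in Theorem 1 does not depend on $b$. For $\ell\ge1$, that theorem therefore gives
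$$|b^+(u)-b^-(u)|\le CB\log\frac e{\min\{u,1-u\}}\qquad(0<u<1).$$
Also $M(t)\ge1$, and Hoeffding's lemma gives $M(2t)\le Ce^{t^2/2k}\le Ce^{\ell/32}$. By Cauchy–Schwarz, the values of $u$ outside $[e^{-\ell},1-e^{-\ell}]$ contribute at most $CB\ell e^{-\ell/4}$ to the integral. For large $\ell_*$ this is less than half of the lower bound, which proves (a).

*Part (b).* Let $T=\alpha/(\eta+\sqrt{p/k})$. For $0\le t\le T$ we have $t/k\le\alpha$, $pt^2/k\le\alpha^2$, and $\eta t\le\alpha$. By (15), $M(\mathrm it)$ has modulus at least $1/2$ and argument in $[-1,-cpt^3/k^2]$. Hence
$$-\mathbb E\sin(tY)\ge cpt^3/k^2.$$
Fix a nonzero smooth $g\ge0$ with compact support in $(0,1)$, and let $\psi(y)=\int_0^1g(v)\sin(vy)\,dv$. This is an odd Schwartz function. Integration by parts gives
$$cpT^3/k^2\le|\mathbb E\psi(TY)-\mathbb E\psi(-TY)|\le\|\psi'\|_{L^1}\sup_b|L_1^+(b)-L_1^-(b)|.\qquad∎$$

**Proof of Theorem 3.** The vector $JZ^*$ is a nondegenerate Gaussian on $T_I$. Using Gaussian smoothing for $\theta<1$ and logit smoothing for $\theta>0$, we see that $q^\theta(u)$ and $Dq^\theta(u)$ are bounded and jointly continuous in $(\theta,u)$.

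We use the following fact from Hofbauer and Sandholm (2002, Theorem 2.1 and its proof). Suppose additive shocks have a positive density on $\mathbb R^I$ and a $C^1$ choice map. Then that map sends $T_I$ bijectively onto the relative interior of the simplex over $I$, with a symmetric positive definite derivative. This applies to $q^\theta$ after adding a common normal shock.

Thus $h^\theta$ is well defined. By the implicit function theorem, $h^\theta$ and $M^\theta$ are continuous in $\theta$, and $(q^\theta)^{-1}$ is bounded and Lipschitz near $x^*$, uniformly in $\theta$.

*Step 1: local estimates.* Let $\mathcal U$ be the intersection of $X$ with a small closed ball around $x^*$. We claim that, for small $s$, $y\in\mathcal U$, and $j\notin I$,
$$L_j(y)+\widehat L_j(y)+|DL_j(y)|\le Ce^{-c/s},\qquad|DL(y)|\le Cs^{-2},\tag{16}$$
$$|L_j(y)-\widehat L_j(y)|\le Ck^{-2}e^{-c/s},\qquad|L(y)-\widehat L(y)|\le Ck^{-2}s^{-3}\le Cs.\tag{17}$$
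Assume $\eta>0$ for now. With $z\sim\operatorname{Mult}(k-1\mid y)$ and unit vectors $e_i$,
$$DL(y)(e_i-e_l)=k\,\mathbb E\big[P((z+e_i)/k)-P((z+e_l)/k)\big].\tag{18}$$
Outside an event of probability $Ce^{-ck}$, action $j$ is inferior by a fixed margin, both near the sampled state and in the Gaussian model. Its logit probability is then at most $e^{-c/\eta}$. For $\tau\le1$, (16) follows from (18) and $k\le4s^{-2}$. For $\tau\ge1$, it follows from (18) and $|DP_i|\le CP_i/\eta$.

For $\tau\ge1$, (17) follows from Lemma 3. For $\tau\le1$, it follows from (16) and from (14) for pairs in $I$, since $\omega_{il}\ge c$ on $\mathcal U$ for distinct $i,l\in I$.

Next, let $\mathcal G$ be either $L$ or $\widehat L$, and put $\mathcal E(y)=\mathcal G(y)-q^\theta(\mathsf CF(y)/s)$. Then
$$|\mathcal E(y)|\le C(s+|y-x^*|).\tag{19}$$
By (17), it is enough to check this for $\widehat L$. Deleting the actions outside $I$ costs $O(e^{-c/s})$. Replacing $\mathsf CF'(y)Z_y$ by $JZ^*$ costs $O(|y-x^*|)$ in total variation. Dropping the shift $\kappa/(2ks)$ costs $O(s)$.

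The rule $L$ is a polynomial whose coefficients are continuous at $\eta=0$. Hence the statements about $L$ in (16) and (19) also hold at $\eta=0$.

*Step 2: existence and location.* By regularity,
$$\Xi(y)=\big(\mathsf CF(y),\,(y_j)_{j\notin I}\big)$$
is a diffeomorphism from a neighborhood of $x^*$ in the affine hull of $X$ onto a neighborhood of $0$. The equation $y=\mathcal G(y)$ is equivalent to
$$y=\Xi^{-1}\Big(s\,(q^\theta)^{-1}\big(x^*+\mathsf C(y-x^*-\mathcal E(y))\big),\ (\mathcal G_j(y))_{j\notin I}\Big).$$
For small $\mathcal U$ and $s$, (16) and (19) show that the right side is well defined, lies in $X$, and is within $Cs$ of $x^*$. It is continuous, with $\eta>0$ in the case of $\widehat L$. Brouwer's theorem gives a fixed point.

Every fixed point in $\mathcal U$ satisfies $|y-x^*|\le Cs$. Hence $\mathcal E(y)=O(s)$ and $\Xi(y)=(sJh^\theta,0)+O(s^2)$. For a suitable $C_1$, it therefore lies in the convex set
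$$\mathcal W=\{y\in X:|y-x^*-sh^\theta|\le C_1s^2\}.$$

*Step 3: the derivative.* We show that, as $s\to0$, uniformly in $\theta$ and $y\in\mathcal W$,
$$s\,DL(y)h=M^\theta Jh+o(|h|)\qquad(h\in T_I).\tag{20}$$
It suffices to consider sequences along which $\theta\to\bar\theta$.

Suppose $\bar\theta<1$. Differentiating the multinomial probabilities gives
$$s\,DL(y)h=\frac1{1-\theta}\,\mathbb E\Big[P(w)\sum_{i\in I}\frac{h_i\sqrt k\,(w_i-y_i)}{y_i}\Big].$$
Jointly in distribution, $\sqrt k(w-y)\to Z^*$ and $\mathsf CF(w)/s\to J(h^{\bar\theta}+(1-\bar\theta)Z^*)$. Second moments are bounded, actions outside $I$ have vanishing probability, and the limiting choice has no ties almost surely. The expression therefore converges to
$$\frac1{1-\bar\theta}\,\mathbb E\Big[e_{a}\sum_{i\in I}\frac{h_iZ_i^*}{x_i^*}\Big],$$
where $a$ is the maximizer defining $q^{\bar\theta}(Jh^{\bar\theta})$. The density of $Z^*$ on $T_I$ is proportional to $\exp(-\frac12\sum_{i\in I}z_i^2/x_i^*)$. Differentiating its translate shows that this limit equals $M^{\bar\theta}Jh$.

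Suppose $\bar\theta=1$. By (18), $s\,DL(y)(e_i-e_l)$ is an average of $\theta^{-1}\Sigma(P(w'))F'(w')(e_i-e_l)$ over random states $w'=y+O_{\mathbb P}(k^{-1/2})$. Since $k^{-1/2}=o(s)$, we have $P(w')\to q^1(Jh^1)=x^*$ in probability. Bounded convergence gives the limit $\Sigma(x^*)J=M^1J$ on $T_I$. This proves (20).

*Step 4: uniqueness and accuracy.* Give a vector $v$ tangent to $X$ the coordinates $(\mathsf Cv,\ s^{-3}(v_j)_{j\notin I})$, and let $|v|_*$ be their norm. By (16) and (20), uniformly on $\mathcal W$,
$$DL(y)-\mathrm{Id}=\begin{pmatrix}s^{-1}(M^\theta J+o(1))&o(1)\\o(1)&-\mathrm{Id}+o(1)\end{pmatrix}\tag{21}$$
in these coordinates. Let $\mathcal D=\operatorname{diag}(s^{-1}M^\theta J,\,-\mathrm{Id})$. Then $\mathcal D^{-1}(DL-\mathrm{Id})$ is within $1/2$ of the identity for small $s$. Integrating along segments gives
$$|y-y'|_*\le2\,\big|\mathcal D^{-1}\big[(L(y)-y)-(L(y')-y')\big]\big|_*\qquad(y,y'\in\mathcal W).$$
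This proves uniqueness and completes (a). With $y=\hat x$ and $y'=x^{k,\eta}$, (17) gives
$$|\hat x-x^{k,\eta}|\le C\big(k^{-2}s^{-2}+s^{-3}k^{-2}e^{-c/s}\big)\le\frac C{k(1+k\eta^2)},$$
which is (b).

*Step 5: no other equilibria.* A Nash equilibrium $y$ near $x^*$ has support $I$, so $\Xi(y)=0$ and $y=x^*$. If all Nash equilibria are regular, compactness makes them finite in number.

Finally, let fixed points of $L$ or $\widehat L$ converge to $\bar y$ as $s\to0$. The choice probability of an action that is inferior at $\bar y$ tends to zero. Thus $\bar y$ is a Nash equilibrium, and the last assertion follows by compactness. ∎

**Proof of Proposition 1.** Write $M=M^{\bar\theta}$. If all eigenvalues of $MJ$ have negative real part, choose a symmetric positive definite $\Pi$ such that $\Pi MJ+(\Pi MJ)^\top$ is negative definite. For small $s$, $\operatorname{diag}(\Pi,\mathrm{Id})$ is then a strict Lyapunov form for (21).

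If $MJ$ has an eigenvalue with positive real part, so eventually does (21), because $s$ times that matrix converges to $\operatorname{diag}(MJ,0)$.

For the last sentence, $\Pi=M^{-1}$ gives $\Pi MJ+(\Pi MJ)^\top=J+J^\top$. When this matrix is definite, the real parts of all eigenvalues of $MJ$ have its sign, for every $\bar\theta$. Compactness of $[0,1]$ makes the conclusion uniform in $\theta$. ∎
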